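\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lcs}{\mathrm{LCS}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\cL}{\mathcal{L}}

\title{On the Communication Complexity of the Ulam Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ulam distance is the edit distance between permutations. Suppose that two players each hold a permutation of $n$ elements and want to compare their distance with a given threshold, up to a factor $\alpha$. For constant $\alpha$, Andoni, Jayram and P\u{a}tra\c{s}cu showed that they need $\Omega(\log n/\log\log n)$ bits. This is a polynomial factor away from the upper bound of Andoni, Indyk and Krauthgamer.

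We close this gap. For every $\alpha$ above an absolute constant, the randomized communication complexity is $\Theta\big(1+\frac{\log n}{\alpha\log\log n}\big)$. We also show that interaction is needed to attain this bound: for constant $\alpha$, sketches require $\Omega(\log n)$ bits, and $O(\log n\log\log n)$ bits suffice.
\end{abstract}

\section{Introduction}

Estimating a distance from a few bits about each point is a basic step in similarity search and in streaming algorithms. The cost of this step is measured by a communication problem. Alice and Bob each hold a point, and they must decide whether the distance is at most $T/\alpha$ or greater than $T$. For the Hamming distance, $O(1)$ bits are enough for any constant $\alpha>1$.

The Ulam distance $n-\lcs(\pi,\sigma)$ between $\pi,\sigma\in\bS_n$ is provably harder. Andoni and Krauthgamer~\cite{AK10} showed that $O(1)$ bits force $\alpha=\Omega(\log n/\log\log n)$. For constant $\alpha$, Andoni, Indyk and Krauthgamer~\cite{AIK09} gave a sketch of $\log^{O(1)}n$ bits. Andoni, Jayram and P\u{a}tra\c{s}cu~\cite{AJP10} then proved a lower bound of $\Omega(\log n/\log\log n)$ bits, which holds even for two-way protocols. These results leave a polynomial gap, and they do not say whether interaction helps.

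\paragraph{Our contributions.}
Let $\alpha_0$ be a sufficiently large absolute constant. We prove the following.
\begin{itemize}
\item For every $\alpha\ge\alpha_0$, there is a two-way protocol with $O\big(1+\frac{\log n}{\alpha\log\log n}\big)$ bits (Theorem~\ref{thm:two-ub}). This is our main result. It is optimal for every such $\alpha$ (Theorem~\ref{thm:two-lb}).
\item For every constant $\alpha\ge\alpha_0$, there is a sketch of $O(\log n\log\log n)$ bits (Theorem~\ref{thm:sk-ub}).
\item For every constant $\alpha$, sketches and one-way protocols need $\Omega(\log n)$ bits (Theorem~\ref{thm:sk-lb}). They are therefore strictly weaker than two-way protocols.
\end{itemize}
The two-way lower bound is due to~\cite{AJP10} for constant $\alpha$, and we claim no novelty for it. We include a short proof to display the dependence on $\alpha$ and because the one-way bound reuses its setup.

\paragraph{Techniques.}
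Our techniques are related to the work of Chierichetti, Giacchini, Kumar and Tani~\cite{CGKT26} on the LSH distortion of the Ulam similarity. Their hash function describes a permutation by the elements that a random priority order selects to the right of a starting symbol. Their lower bound tests a positive semidefinite (PSD) collision kernel on iterated wreath products. Our landmarks loosely adapt the first idea, and our hard instances also have a wreath-product structure.

For the upper bounds, we let a random priority order select two landmarks to the right of a symbol. We multiply the collision kernel of the landmarks by a Gaussian kernel in the ratio of their distances. If the ratio is read with precision $1/K$, one pair of landmarks detects inversions at $\log K$ dyadic scales. For close permutations, a square-function estimate shows that the ratio raises a false alarm at only $O(K^2)$ scales. We take $K=(\log n)^{\Omega(1)}$ and use interaction to examine these scales more closely. The symbol that raises an alarm need not be the one that moved, so the second stage does not look for a culprit. It estimates a weighted count of inversions, and a covering lemma shows that the count is large no matter which end of each inversion raises the alarm.

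For the lower bounds, we turn the protocol into a vector-valued function on strings and let an iterated wreath product act on the positions. Rotating all the children of a node is a cheap edit, while rotating only the even children is expensive. To tell these apart, a function must depend jointly on both kinds of children. The total amount of such dependence, over all levels, is bounded by the communication. In the one-way case, a relative entropy argument lets us keep the branching factor constant, which saves the factor $\log\log n$.

\paragraph{Related work.}
Charikar and Krauthgamer~\cite{CK06} embedded the Ulam metric into $\ell_1$ with distortion $O(\log n)$, which gives $O(1)$ bits at $\alpha=O(\log n)$. Their embedding also weights pairs by inverse distance. Comparing the neighborhoods of a symbol at all scales is the approach of~\cite{AIK09}, and it has roots in estimating the distance to monotonicity~\cite{GJKK07}. Our landmarks are min-hashes~\cite{B97}. Lemma~\ref{lem:square} is a discrete relative of the estimates of Dorronsoro and Jones~\cite{D85,J90}, and our filter follows the noisy OR algorithm of~\cite{FRPU94}. Hard instances built from noise and recursive rotations go back to~\cite{AK10}. Combining information complexity~\cite{BJKS04} with Poincar\'e inequalities is the method of~\cite{AJP10}. The proof of Lemma~\ref{lem:entropy} follows the relative entropy method of Yau~\cite{Y91}.

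\paragraph{Outline.}
Sections~\ref{sec:notation} and~\ref{sec:protocols} fix the notation and the model. Section~\ref{sec:sk-ub} constructs the sketch, and Section~\ref{sec:two-ub} builds the two-way protocol on it. Sections~\ref{sec:two-lb} and~\ref{sec:sk-lb} contain the lower bounds.

\section{Notation}\label{sec:notation}

Logarithms are in base $2$, and $n\ge16$. We write $X\lesssim Y$ for $X=O(Y)$.

\paragraph{Permutations.}
We read $\pi,\sigma\in\bS_n$ in one-line notation and call their entries \emph{symbols}. We extend both to $\Z$ by fixing every integer outside $[n]$. The positions of a symbol $a$ are $p(a)=\pi^{-1}(a)$ and $q(a)=\sigma^{-1}(a)$. The Ulam distance is $d=n-\lcs(\pi,\sigma)$.

A pair $\{a,a'\}$ is an \emph{inversion} if $\pi$ and $\sigma$ order it differently. Its \emph{span} is
\[
s(a,a')=\max\{|p(a)-p(a')|,\ |q(a)-q(a')|\}.
\]
Any set that meets every inversion has at least $d$ elements.

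\paragraph{Moved symbols and windows.}
For the analysis, we fix a longest common subsequence. The $d$ symbols of $[n]$ outside it are \emph{moved}, and all other integers are \emph{kept}. For an integer $r\ge1$, let
\[
m_r(a)=\#\{c\text{ moved}:|p(c)-p(a)|\le r\}+\#\{c\text{ moved}:|q(c)-q(a)|\le r\}.
\]
For an interval $I$, the \emph{window} $W^\pi_I(a)$ is $\{c:p(c)-p(a)\in I\}$. The window $W_I^\sigma(a)$ is defined in the same way from $q$.

\section{Protocols, Sketches, and Kernels}\label{sec:protocols}

\begin{definition}[Gap problem]
Alice holds $\pi$ and Bob holds $\sigma$. They know $n$, $\alpha\ge1$ and $T>0$, and they share random coins. The input is \emph{close} if $d\le T/\alpha$ and \emph{far} if $d>T$. They must accept close inputs and reject far inputs, with error probability at most $1/3$.

We write $\R(n,\alpha)$ for the number of bits needed by a two-way protocol, maximized over $T$. We write $\R^{\to}(n,\alpha)$ when only Alice speaks. We write $\R^{\parallel}(n,\alpha)$ when each player sends a single message, a \emph{sketch}, to a referee who sees the coins.
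\end{definition}

Up to one bit for announcing the answer, $\R\le\R^{\to}\le\R^{\parallel}$.

\paragraph{Positive semidefiniteness.}
A \emph{kernel} is a PSD function on $\bS_n\times\bS_n$ with unit diagonal. Products and averages of kernels are kernels. Collision probabilities of hash functions are kernels as well; see~\cite{CGKT26}.

We call $D$ \emph{Euclidean} if $D(\pi,\sigma)=\|\Phi(\pi)-\Phi(\sigma)\|_2^2$ for some map $\Phi$. Non-negative combinations of Euclidean functions are Euclidean. If $k$ is a kernel, then $1-k$ is Euclidean. If $D$ is Euclidean, then $e^{-D}$ is a kernel~\cite{S38}. All our protocols are built from the following standard primitive.

\begin{lemma}\label{lem:estimate}
Let $D$ be Euclidean and let $0<\varepsilon,\eta<1/2$. Sketches of $O(\varepsilon^{-2}\log(1/\eta))$ bits suffice to estimate $\min\{D(\pi,\sigma),1\}$ within $\pm\varepsilon$, with probability at least $1-\eta$.
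\end{lemma}
\begin{proof}
Represent the kernel $e^{-D}$ by unit vectors. A random hyperplane separates the two vectors with probability $\arccos(e^{-D})/\pi$~\cite{C02}. This function of $D$ is increasing, and its derivative is at least $1/(e\pi)$ on $(0,1]$. Each player sends one bit per hyperplane, and Hoeffding's inequality gives the claim.
\end{proof}

\section{Upper Bound for Sketches}\label{sec:sk-ub}

The goal of this section is the following bound. For constant $\alpha$ it reads $O(\log n\log\log n)$.

\begin{theorem}\label{thm:sk-ub}
Let $\alpha\ge\alpha_0$ and $M=1+\frac{\log n}{\alpha\log\alpha}$. Then $\R^{\parallel}(n,\alpha)=O(M\log(2M))$.
\end{theorem}

Let $K\ge2$ be a power of two. The \emph{scales} are the indices $j=1,\dots,\lceil\log_Kn\rceil$, and we set $L_j=100K^j$. For $1\le s\le K^{\lceil\log_Kn\rceil}$, let $j(s)$ be the least $j\ge1$ with $s\le K^j$.

Give the integers independent uniform priorities in $[0,1]$. Fix a symbol $a$ and a scale $j$, and write $L=L_j$. The \emph{landmarks} $b^\pi$ and $c^\pi$ of $a$ are the symbols of highest priority in $W^\pi_{(L,2L]}(a)$ and $W^\pi_{(3L,4L]}(a)$. Their \emph{ratio} is
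\[
\theta^\pi(a)=\frac{p(b^\pi)-p(a)}{p(c^\pi)-p(b^\pi)}.
\]
The numerator lies in $(L,2L]$ and the denominator lies in $(L,3L)$. With the same definitions for $\sigma$, put
\[
\Delta_j(a)=1-\E\Big[\mathbf 1_{[b^\pi=b^\sigma,\ c^\pi=c^\sigma]}\cdot\exp\big(-K^2(\theta^\pi(a)-\theta^\sigma(a))^2\big)\Big].
\]
The expectation is a kernel, so $\Delta_j(a)$ is a Euclidean function of $(\pi,\sigma)$. Set $c_0=10^{-7}$.

\begin{lemma}\label{lem:far}
Let $\{a,a'\}$ be an inversion of span $s$, and let $j=j(s)$. Then $\max\{\Delta_j(a),\Delta_j(a')\}\ge c_0$.
\end{lemma}
\begin{proof}
We have $100s\le L\le100Ks$ for $L=L_j$. In each permutation, a window of $a'$ is the corresponding window of $a$ shifted by at most $s$. The two windows give the same landmark with probability at least $(L-s)/(L+s)>0.98$. So, with probability at least $0.92$, the symbols $a$ and $a'$ share both landmarks in $\pi$ and share both landmarks in $\sigma$.

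Suppose that $\Delta_j(a)<c_0$. Since $1-\exp(-10^{-6})\ge10^{-6}/2$, with probability at least $0.8$ the landmarks of $a$ are the same in $\pi$ and $\sigma$ and $|\theta^\pi(a)-\theta^\sigma(a)|<10^{-3}/K$. Suppose also that $\Delta_j(a')<c_0$. Then all three events hold for some choice of priorities. Let $b,c$ be the common landmarks. The numbers
\[
\theta^\pi(a)-\theta^\pi(a')=\frac{p(a')-p(a)}{p(c)-p(b)}
\qquad\text{and}\qquad
\theta^\sigma(a)-\theta^\sigma(a')=\frac{q(a')-q(a)}{q(c)-q(b)}
\]
differ by less than $2\cdot10^{-3}/K$. However, they have opposite signs, and one has absolute value at least $s/(3L)\ge1/(300K)$. This is a contradiction.
\end{proof}

The next three lemmas deal with close inputs.

\begin{lemma}\label{lem:window}
Let $a$ be kept, and let $I$ be an interval contained in $[1,r]$ or in $[-r,-1]$. At most $3m_r(a)$ symbols of $W_I^\pi(a)\cup W_I^\sigma(a)$ are moved or lie in only one of the two windows.
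\end{lemma}
\begin{proof}
By symmetry, let $I=[u,v]\subseteq[1,r]$, and write $m=m_r(a)$. Number the kept symbols that follow $a$ by $1,2,\dots$; the numbering is the same in both permutations. Each window contains the kept symbols numbered in $[u,v-m]$, and it contains none numbered outside $[u-m,v]$. So at most $2m$ kept symbols lie in only one window. At most $m$ symbols of the union are moved.
\end{proof}

\begin{lemma}\label{lem:square}
There are numbers $\beta_j(a)\ge0$, for kept $a\in[n]$, such that
\[
\Delta_j(a)\le\frac{6\,m_{4L_j}(a)}{L_j}+K^2\beta_j(a)
\qquad\text{and}\qquad
\sum_j\sum_a\beta_j(a)\lesssim d .
\]
\end{lemma}
\begin{proof}
Write $L=L_j$. Call $(b,c)$ \emph{admissible} for $a$ if $b$ and $c$ are kept, $b$ lies in the first window of $a$ in both permutations, and $c$ lies in the second window in both. By Lemma~\ref{lem:window}, both permutations select the same admissible pair as landmarks, except with probability at most $6m_{4L}(a)/L$. Each pair is selected with probability at most $L^{-2}$. For an admissible pair, let
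\[
x=p(b)-p(a),\quad y=p(c)-p(b),\quad x'=q(b)-q(a),\quad y'=q(c)-q(b).
\]
Define $\beta_j(a)=L^{-2}\sum_{(b,c)}(x/y-x'/y')^2$, with the sum over admissible pairs. The first inequality follows from $1-e^{-t}\le t$.

For a kept symbol $a$, put $z(a)=p(a)+q(a)$ and $H(z(a))=q(a)-p(a)$. The map $z$ is strictly increasing along the kept symbols. Extend $H$ to $\Z$ by linear interpolation, and let $h(i)=H(i+1)-H(i)$. If two consecutive kept symbols are separated by $u$ moved symbols in $\pi$ and by $v$ in $\sigma$, their gap contributes $(v-u)^2/(u+v+2)\le u+v$ to $\|h\|_2^2$. Hence $\|h\|_2^2\le2d$.

For an admissible pair, let $X=x+x'$ and $Y=y+y'$. Both lie in $[2L,6L]$, and $X\le4L$. The averages of $h$ on $[z(a),z(b))$ and $[z(b),z(c))$ are $\mu_1=(x'-x)/X$ and $\mu_2=(y'-y)/Y$. A direct computation gives
\[
\Big|\frac{x'}{y'}-\frac xy\Big|=\frac{XY\,|\mu_1-\mu_2|}{2yy'}\le12\,|\mu_1-\mu_2| .
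\]
Moreover, $\mu_1-\mu_2=\sum_i\kappa_{X,Y}(i)\,h(z(a)+i)$, where $\kappa_{X,Y}=\frac1X\mathbf 1_{[0,X)}-\frac1Y\mathbf 1_{[X,X+Y)}$.

For $|\xi|\le\pi$ we have $|\widehat{\kappa}_{X,Y}(\xi)|\lesssim L|\xi|$, because $\kappa_{X,Y}$ has sum zero, has $\ell_1$ norm $2$, and is supported in $[0,12L)$. Summing the two geometric series also gives $|\widehat\kappa_{X,Y}(\xi)|\lesssim1/(L|\xi|)$. The triple $(z(a),X,Y)$ determines $(a,b,c)$, and there are $O(L^2)$ pairs $(X,Y)$. So Parseval's identity yields
\[
\sum_a\beta_j(a)\lesssim\int_{-\pi}^{\pi}|\widehat h(\xi)|^2\min\Big\{L_j|\xi|,\frac1{L_j|\xi|}\Big\}^2\,\mathrm d\xi .
\]
The $L_j$ grow geometrically with ratio at least $2$, so the squared minima sum to $O(1)$ over $j$. The total is $O(\|h\|_2^2)=O(d)$.
\end{proof}

The players will use a random set of symbols. We need to control it at all scales at once, without a union bound.

\begin{lemma}\label{lem:maximal}
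Let $A$ contain each symbol of $[n]$ independently with probability $\rho$, and let $\lambda>0$. With probability at least $1-4\rho d/\lambda$, we have $\sum_{a\in A}m_r(a)\le48\lambda r$ for all $r\ge1$.
\end{lemma}
\begin{proof}
Extend the sampling to all integers. We use the standard pair of shifted dyadic grids. For $t\in\{0,1/3\}$ and $i\ge0$, the \emph{cells} of level $i$ are the intervals $2^i\big([0,1)+k+(-1)^it\big)$ with $k\in\Z$. In each grid, a cell of level $i$ contains $2^i$ integers, and a cell of level $i+1$ is the union of two cells of level $i$.

Fix a grid and a permutation, say $\pi$. For a moved symbol $c$, consider the fraction of positions in the level-$i$ cell of $p(c)$ that hold a sampled symbol. Let $X_i$ be the sum of these fractions over all moved $c$. Given the numbers of samples in the cells of level $i+1$, the expectation of $X_i$ is $X_{i+1}$. So $(X_i)$ is a non-negative reverse martingale with mean $\rho d$. Doob's inequality gives $\Pr[\sup_iX_i>\lambda]\le\rho d/\lambda$.

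Suppose that all four martingales, for the two grids and the two permutations, stay at most $\lambda$. Given $r$, choose $i$ with $6r<2^i\le12r$. At level $i$, the cell boundaries of the two grids are at least $2^i/3$ apart. So every interval of length $2r$ lies in a cell of one of the grids. Exchanging the sums over $a$ and $c$ gives $\sum_{a\in A}m_r(a)\le4\cdot2^i\lambda\le48\lambda r$.
\end{proof}

If $T\le10^7$ and $\alpha_0>10^7$, close inputs are equal, and an equality test with $O(1)$ bits solves the problem. From now on, $T>10^7$, and the players use their shared coins to sample $A$ with $\rho=10^7/T$.

On a close input, $\rho d\le10^7/\alpha$. By Lemmas~\ref{lem:square} and~\ref{lem:maximal} and Markov's inequality, there is an absolute constant $C_1$ such that, for $\alpha_0$ large enough, the following holds with probability at least $0.97$:
\begin{equation}\label{eq:good}
A\text{ has no moved symbol},\qquad
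\sum_{a\in A}m_r(a)\le\frac{C_1r}{\alpha}\ \text{ for all }r,\qquad
\sum_j\sum_{a\in A}\beta_j(a)\le\frac{C_1}{\alpha}.
\end{equation}
Let $g=\lfloor c_0\alpha/(144C_1)\rfloor$, and take $\alpha_0$ large enough that $g\ge4$. Split the scales into \emph{groups} of $g$ consecutive scales; the last group may be shorter. For a group $G$, define the Euclidean function
\[
D_G=\sum_{j\in G}\sum_{a\in A}\Delta_j(a).
\]
Call $G$ \emph{heavy} if $D_G\ge c_0$, and \emph{light} if $D_G\le c_0/3$.

\begin{proposition}\label{prop:groups}
\leavevmode
\begin{enumerate}
\item[(a)] If \eqref{eq:good} holds, at most $K^2/(24g)$ groups are not light. In particular, all groups are light when $K^2\le g$.
\item[(b)] On a far input, some group is heavy with probability at least $0.99$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), let $Y_G=\sum_{j\in G}\sum_{a\in A}\beta_j(a)$. Lemma~\ref{lem:square} and \eqref{eq:good} give
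\[
D_G\le24gC_1/\alpha+K^2Y_G\le c_0/6+K^2Y_G .
\]
A group that is not light therefore has $Y_G>c_0/(6K^2)$. Since $\sum_GY_G\le C_1/\alpha\le c_0/(144g)$, the claim follows.

For (b), a maximal family of disjoint inversions has at least $d/2$ members. By Lemma~\ref{lem:far}, at least $T/2$ symbols $a$ have $\Delta_j(a)\ge c_0$ for some $j$. The probability that $A$ misses all of them is at most $e^{-\rho T/2}<0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sk-ub}]
Let $K$ be the largest power of two with $K^2\le g$. Then $\log K=\Omega(\log\alpha)$, so there are $M'=O(M)$ groups. Apply Lemma~\ref{lem:estimate} to each $D_G$, with $\varepsilon=c_0/4$ and $\eta=1/(100M')$. The referee rejects if some estimate is at least $0.6c_0$. By Proposition~\ref{prop:groups}, the error probability is at most $0.04$.
\end{proof}

\section{Upper Bound for Two-Way Protocols}\label{sec:two-ub}

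We now prove our main result.

\begin{theorem}\label{thm:two-ub}
For all $\alpha\ge\alpha_0$, we have $\R(n,\alpha)=O\big(1+\frac{\log n}{\alpha\log\log n}\big)$.
\end{theorem}

We keep the sample $A$ and the groups of Section~\ref{sec:sk-ub}. The first step finds heavy groups at a constant cost per light group.

\begin{lemma}[Filter]\label{lem:filter}
Suppose that there are $M'$ groups, of which $t$ are not light. A two-way protocol with expected communication $O(M'+t\log^2(2M'))$ outputs a set of \emph{survivors} such that:
\begin{enumerate}
\item[(a)] each heavy group survives with probability at least $63/64$;
\item[(b)] with probability at least $63/64$, no light group survives.
\end{enumerate}
\end{lemma}
\begin{proof}
In round $i=1,\dots,\lceil\log M'\rceil+1$, the players estimate $D_G$ for every remaining group, with $\varepsilon=c_0/4$ and $\eta=2^{-i-6}$. This costs $O(i)$ bits per group. They discard the groups whose estimate is below $0.6c_0$.

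A heavy group is discarded with probability at most $\sum_i2^{-i-6}\le1/64$. A light group passes round $i$ with probability at most $2^{-i-6}$. This gives (b), and it shows that a light group costs $O(1)$ bits in expectation. Any other group costs $O(\log^2(2M'))$ bits.
\end{proof}

When $K$ is large, groups can survive even on a close input. The second step counts inversions in the surviving groups. For a power of two $r$, let $\inv_r(a)$ be the number of inversions of span at most $r$ that contain $a$, and put
\[
F_r=\frac1r\sum_{a\in A}\inv_r(a).
\]

\begin{lemma}\label{lem:polar}
There are Euclidean functions $D_r^+$ and $D_r^-$ with $4F_r=D_r^--D_r^+$. If \eqref{eq:good} holds, then $D_r^\pm\le12C_1/\alpha$.
\end{lemma}
\begin{proof}
Identify a window with its indicator vector, and set
\[
U_a=W^\pi_{[1,r]}(a)-W^\sigma_{[1,r]}(a),\qquad V_a=W^\pi_{[-r,-1]}(a)-W^\sigma_{[-r,-1]}(a).
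\]
The left and right windows in one permutation are disjoint, so $\langle U_a,V_a\rangle=-\inv_r(a)$. Take $D_r^\pm=\frac1r\sum_{a\in A}\|U_a\pm V_a\|_2^2$. For kept $a$, Lemma~\ref{lem:window} bounds both $\|U_a\|_2^2$ and $\|V_a\|_2^2$ by $3m_r(a)$.
\end{proof}

\begin{lemma}\label{lem:inv-upper}
We have $\sum_{a\text{ kept}}\sum_r\inv_r(a)/r\le4d$, where $r$ ranges over the powers of two.
\end{lemma}
\begin{proof}
An inversion $\{a,c\}$ with $a$ kept contributes at most $2/s(a,c)$, and its other symbol $c$ is moved. Fix $c$. The kept symbols inverted with $c$ are consecutive among the kept symbols; suppose there are $u$ of them. The $i$th is at distance at least $i$ from $c$ in one permutation, and at least $u+1-i$ in the other. So each has span at least $(u+1)/2$, and together they contribute at most $4$.
\end{proof}

The next lemma is a converse that remains true after any set of symbols is set aside. Note that the span is the \emph{larger} of the two distances.

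\begin{lemma}\label{lem:cover}
Let $S\subseteq[n]$, and let $\omega$ be the sum of $1/s(a,a')$ over the inversions disjoint from $S$. Then $d\le2|S|+19200\,\omega$.
\end{lemma}
\begin{proof}
An inversion of span $s$ has \emph{level} $\lceil\log s\rceil$. Scan the inversions disjoint from $S$ in order of non-increasing level, and select each one that is disjoint from those already selected. Let $C$ consist of $S$ and the symbols of the selected pairs. This set meets every inversion, so $d\le|C|$.

Give \emph{rank} $\infty$ to the symbols of $S$. Give the symbols of a selected pair the level of that pair as their rank, and give rank $-1$ to all others. By the order of the scan,
\begin{equation}\label{eq:rank}
\text{an inversion between two symbols of rank at most $\ell$ has level at most $\ell$.}
\end{equation}

Consider a selected pair $\{a,a'\}$ of span $s$ and level $\ell$. Choose a permutation in which its symbols are at distance $s$, and let $I$ be the interval of $s+1$ positions from one symbol to the other. Put $\varepsilon=1/600$. Call the pair \emph{shadowed} if at most $\varepsilon|I|$ symbols in $I$ have rank at most $\ell$.

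\smallskip\noindent\emph{Pairs that are not shadowed.}
Every symbol in $I$ forms an inversion with $a$ or with $a'$. By \eqref{eq:rank}, at least $\varepsilon|I|/2$ inversions meet $\{a,a'\}$, avoid $S$, and have span at most $2^\ell<2s$. They contribute at least $\varepsilon/4$ to $\omega$. An inversion meets at most two selected pairs, so at most $8\omega/\varepsilon$ pairs are not shadowed.

\smallskip\noindent\emph{Shadowed pairs.}
Consider those whose interval lies in $\pi$. Scan their intervals in order of non-increasing level, and greedily choose a disjoint family $\mathcal I$. More than half of the symbols in each chosen interval belong to $C$, so $\sum_{I\in\mathcal I}|I|\le2|C|$. Every shadowed interval $I'$ meets some $I\in\mathcal I$ whose level $\ell$ is at least that of $I'$. We charge $I'$ to $I$.

If $I'\subseteq I$, the symbols of its pair are among the at most $\varepsilon|I|$ symbols in $I$ of rank at most $\ell$. Otherwise, $I'$ contains an endpoint of $I$. Fix that endpoint and a level $\ell'\le\ell$. The shadowed intervals of level $\ell'$ through the endpoint are covered by two of them. These two contain at most $2\varepsilon(2^{\ell'}+1)\le4\varepsilon2^{\ell'}$ symbols of rank $\ell'$, which bounds the number of such intervals. Summing over $\ell'$ and over both endpoints gives at most $16\varepsilon2^\ell\le32\varepsilon|I|$.

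So at most $33\varepsilon|I|$ pairs are charged to $I$. The same argument applies to $\sigma$, and in all at most $132\varepsilon|C|\le|C|/4$ pairs are shadowed. Therefore $|C|\le|S|+16\omega/\varepsilon+|C|/2$, and the lemma follows.
\end{proof}

Say that a power of two $r$ \emph{belongs} to the group containing $j(r)$.

\begin{lemma}\label{lem:far-two}
On a far input, with probability at least $0.95$ over $A$ and the filter, the sum of $F_r$ over the $r$ that belong to surviving groups is at least $1$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{lem:far}, assign each inversion, of span $s$ say, to one of its symbols $a$ with $\Delta_{j(s)}(a)\ge c_0$. Let $w(a)$ be the sum of $1/s$ over the inversions assigned to $a$. Apply Lemma~\ref{lem:cover} to $S=\{a:w(a)\ge1\}$. Since $\omega\le\sum_{a\notin S}w(a)$, we get
\[
\sum_a\min\{w(a),1\}\ge d/19200 .
\]
So $\sum_{a\in A}\min\{w(a),1\}$ has mean at least $500$ and variance at most its mean. By Chebyshev's inequality, it is at least $4$ with probability at least $0.99$. Fix such a set $A$.

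For a group $G$, let $Z_G$ be the sum of $1/s$ over the inversions that are assigned to symbols of $A$ and have $j(s)\in G$. Then $\sum_GZ_G\ge4$, and every group with $Z_G>0$ is heavy. By Lemma~\ref{lem:filter}(a) and Markov's inequality, the survivors carry at least half of $\sum_GZ_G$ with probability at least $31/32$.

Finally, let $r$ be the least power of two with $r\ge s$. Then $r<2s$, and $j(r)=j(s)$ because $K$ is a power of two. Hence the $F_r$ with $r$ belonging to $G$ sum to at least $Z_G/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-ub}]
Let $\Lambda=1+\frac{\log n}{\alpha\log\log n}$. In both cases below, the filter has expected cost $O(\Lambda)$ whenever \eqref{eq:good} holds. The players stop and reject if it exceeds $100$ times this bound. This can only help on far inputs, and it adds at most $0.01$ to the error on close inputs.

\smallskip\noindent\emph{Case 1: $\alpha\ge(\log n)^{1/20}$.}
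Let $K$ be the largest power of two with $K^2\le g$. Then $\log K=\Omega(\log\log n)$, so there are $O(\Lambda)$ groups. The players run the filter and reject if any group survives. Proposition~\ref{prop:groups} and Lemma~\ref{lem:filter} give the cost bound and correctness.

\smallskip\noindent\emph{Case 2: $\alpha<(\log n)^{1/20}$.}
Now $\Lambda=\Omega((\log n)^{0.9})$. Let $K$ be the least power of two with $K\ge(\log n)^{1/20}$. Again there are $O(\Lambda)$ groups. Under \eqref{eq:good}, the filter has expected cost $O(\Lambda+K^2(\log\log n)^2)=O(\Lambda)$. The protocol is as follows.
\begin{enumerate}
\item Run the filter. Reject if more than $K^2/(24g)$ groups survive. Otherwise, at most $K^2(1+\log K)\le K^3$ powers of two belong to the survivors.
\item For each such $r$, estimate $D_r^+$ and $D_r^-$ using Lemma~\ref{lem:estimate}, with $\varepsilon=1/(10K^3)$ and $\eta=1/(200K^3)$. Reject if any estimate exceeds $1/2$.
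\item Use Lemma~\ref{lem:polar} to turn these into an estimate of the sum of the corresponding $F_r$. Reject if this estimate exceeds $1/2$, and accept otherwise.
\end{enumerate}
Step 2 uses $O(K^9\log K)=O(\sqrt{\log n})$ bits, so the total is $O(\Lambda)$.

All the estimates of Step 2 are accurate with probability at least $0.99$. If they are accurate and Step 2 does not reject, then every estimated $D_r^\pm$ is less than $1$. In that case the estimate of Step 3 has error at most $0.05$. By Lemma~\ref{lem:far-two}, a far input is therefore rejected with probability at least $0.94$.

Now take a close input. Lemma~\ref{lem:inv-upper} and Markov's inequality show that, with probability at least $0.96$, both \eqref{eq:good} and $\sum_rF_r\le400\rho d$ hold. For $\alpha_0$ large enough, $400\rho d\le0.1$ and $12C_1/\alpha\le0.1$. If no light group survives, Step 1 passes by Proposition~\ref{prop:groups}(a). If the estimates are accurate, Steps 2 and 3 pass too. So the input is accepted with probability at least $0.9$.
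\end{proof}

\section{Lower Bound for Two-Way Protocols}\label{sec:two-lb}

This section shows that Theorem~\ref{thm:two-ub} cannot be improved.

\begin{theorem}\label{thm:two-lb}
For all $\alpha\ge1$, we have $\R(n,\alpha)=\Omega\big(1+\frac{\log n}{\alpha\log\log n}\big)$.
\end{theorem}

At least one bit is always needed, so we may assume that $n$ is large and $\alpha\le\log n$. Let $\delta=10^{-6}/\alpha$.

\paragraph{Strings.}
Let $B\ge4$ be even, and let $N=B^h$ be the largest power of $B$ that is at most $n^{1/3}$. For $x,y\in[n]^N$, put $\ed(x,y)=N-\lcs(x,y)$; this is a metric. A uniform string has distinct symbols with probability $1-o(1)$.

Complete a string with distinct symbols to a permutation by appending the missing symbols in increasing order. The completions of $x$ and $y$ have Ulam distance between $\ed(x,y)$ and $2\,\ed(x,y)$. Indeed, after a common subsequence enters one of the two tails, it can use at most $n-N$ symbols. Conversely, at least $n-N-\ed(x,y)$ symbols are in both tails.

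Take $T=N/100$ and repeat a given protocol $O(1)$ times. We obtain a protocol of the same type, with $s$ bits and error at most $0.01$, for strings with distinct symbols. It accepts if $\ed\le N/(200\alpha)$ and rejects if $\ed>N/100$. On other strings it behaves arbitrarily. We may assume that the coins take finitely many values, and we include them in the transcript.

\paragraph{The wreath product.}
Identify the $N$ positions with the leaves of a complete $B$-ary tree of depth $h$. Let $|v|$ be the number of leaves below an internal node $v$, and number its children $0,\dots,B-1$. Let $\tau_v^0$ move the block of each even child two places to the left, cyclically, and let $\tau_v^1$ do the same for the odd children. These commuting maps lie in the iterated wreath product $\bS_B\wr\dots\wr\bS_B$.

The product $\tau_v=\tau_v^0\tau_v^1$ moves a string by at most $2|v|/B$ in the metric $\ed$. By contrast, $\tau_v^0$ puts the children in the order $2,1,4,3,\dots$, which reverses $B/2-1$ disjoint pairs of blocks. So, if the symbols are distinct, $\tau_v^0$ moves the string by at least $|v|/4$. For nodes of equal depth, these distances add up.

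We let these maps act on functions by $(\tau\psi)(x)=\psi(\tau x)$. For a function $\psi$ from $[n]^N$ to a Hilbert space, let $\|\psi\|^2=\E_x\|\psi(x)\|^2$ with $x$ uniform. Let $E_i$ average over position $i$. Let $E_v^0$ and $E_v^1$ average over all positions below the even and the odd children of $v$. Write $x^{(i)}$ for $x$ with position $i$ resampled, and put
\[
\partial_v=(1-E_v^0)(1-E_v^1),\qquad \Inf(\psi)=\sum_i\|(1-E_i)\psi\|^2=\frac12\sum_i\E\|\psi(x)-\psi(x^{(i)})\|^2 .
\]

\begin{lemma}\label{lem:branch}
For every $\psi$, we have $\sum_v\|\partial_v\psi\|^2\le\Inf(\psi)$. For every $v$, we have
\[
\|(\tau_v^0-1)\psi\|\le\|(\tau_v-1)\psi\|+2\|\partial_v\psi\| .
\]
\end{lemma}
\begin{proof}
Let $\psi=\sum_{S\subseteq[N]}\psi_S$ be the Efron--Stein decomposition~\cite[Chapter 8]{O14}. Then $\Inf(\psi)=\sum_S|S|\,\|\psi_S\|^2$. The operator $\partial_v$ keeps exactly the terms for which $S$ meets both an even and an odd child of $v$. The subtree spanned by $S$ has at most $|S|$ branching nodes, which gives the first claim.

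Since $E_v^1\tau_v^1=E_v^1$ and $(\tau_v^0-1)E_v^0=0$, we have $\tau_v^0-1=E_v^1(\tau_v-1)+(\tau_v^0-1)\partial_v$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-lb}]
Take $B=2\lceil(\log n)/\delta\rceil$, so that $h=\Omega(\log n/\log\log n)$. We may assume that the transcript determines the output.

Each player privately perturbs his or her string before running the protocol. First, every symbol is resampled with probability $\delta$. Then $\tau_v^{r_v}$ is applied at every node, deepest nodes first, where the $r_v$ are independent and $\Pr[r_v=k]=2^{-k-1}$ for $k\ge0$. The expected distance moved is at most $\delta N+2hN/B\le2\delta N$.

Let $\psi(x,y)$ be the unit vector of square roots of the transcript probabilities on inputs $x$ and $y$, and let $\psi(x)=\psi(x,x)$.

\smallskip\noindent\emph{Far strings have distant vectors.}
Let $x$ and $y$ have distinct symbols and $\ed(x,y)\ge N/8$. By Markov's inequality, the perturbed protocol errs with probability at most $1/4$ on each of $(x,x)$, $(y,y)$, $(x,y)$ and $(y,x)$. The rectangle property gives $\psi(x,x)\psi(y,y)=\psi(x,y)\psi(y,x)$ coordinatewise~\cite{BJKS04}. Apply Cauchy--Schwarz to the left side on rejecting transcripts and to the right side on accepting ones. This gives $\langle\psi(x),\psi(y)\rangle\le1/2$, so $\|\psi(x)-\psi(y)\|^2\ge1$.

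Fix a depth. Apply the maps $\tau_v^0$ to a uniform string at two independent uniform subsets of the nodes of that depth. With probability at least $1/2$, the subsets differ on at least half of the nodes. The two resulting strings are then at distance at least $N/8$, provided that the symbols are distinct. The Poincar\'e inequality on the cube of subsets now gives $\sum_v\|(\tau_v^0-1)\psi\|^2\ge1/2$, with the sum over that depth. Summing over the depths and using Lemma~\ref{lem:branch}, we get
\begin{equation}\label{eq:poincare}
h\lesssim\sum_v\|(\tau_v-1)\psi\|^2+\Inf(\psi).
\end{equation}

\smallskip\noindent\emph{The right side is bounded by the communication.}
Fix the inputs $(x,x)$, and let $\Pi$ be the transcript. The private variables $Z$ of the perturbations are independent, so $\sum_ZI(\Pi;Z)\le s$, with information measured in nats. Let $P$ be the law of $\Pi$, and let $P_z$ be its law given $Z=z$. Squared Hellinger distance is convex and at most the relative entropy. So, if $Z$ has law $\nu$ and $\nu'\le C\nu$, then
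\begin{equation}\label{eq:info}
\Big\|\sqrt{\E_{z\sim\nu'}P_z}-\sqrt P\Big\|^2\le\E_{z\sim\nu'}\big\|\sqrt{P_z}-\sqrt P\big\|^2\le C\cdot I(\Pi;Z).
\end{equation}

Replacing Alice's input by $\tau_vx$ has the same effect on the law of $\Pi$ as replacing her $r_v$ by $r_v+1$. This holds because $\tau_v$ only permutes identically distributed choices below $v$. The law of $r_v+1$ is at most twice that of $r_v$. So \eqref{eq:info} gives $\sum_v\|\psi(\tau_vx,x)-\psi(x,x)\|^2\le2s$.

Let $Z_i\in[n]\cup\{\text{keep}\}$ record Alice's resampling at position $i$. Replacing her $x_i$ by $u$ amounts to replacing the outcome ``keep'' by $u$. Averaged over a uniform $u$, the new law of $Z_i$ is uniform on $[n]$, which is at most $1/\delta$ times the old law. So \eqref{eq:info} gives $\sum_i\E\|\psi(x^{(i)},x)-\psi(x,x)\|^2\le s/\delta$.

The same bounds hold for Bob. For $x'=\tau_vx$ or $x'=x^{(i)}$, we pass from $\psi(x,x)$ to $\psi(x',x')$ through $\psi(x',x)$. For the second step we apply Bob's bounds at the uniform string $x'$. For $x'=x^{(i)}$ this works because $(x,x')$ is exchangeable. For $x'=\tau_vx$, Bob's change from $x'$ to $x$ replaces $r_v$ by $r_v-1$, which is not dominated by the law of $r_v$. We repair this by taking each $r_v$ two-sided instead, with $\Pr[r_v=k]=2^{-|k|}/3$ for $k\in\Z$. Then the laws of both $r_v+1$ and $r_v-1$ are at most twice that of $r_v$. Also $\E|r_v|=4/3$, so the expected distance moved is at most $3\delta N$, and every step above is unchanged.

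Hence the right side of \eqref{eq:poincare} is $O(s/\delta)$, and $s=\Omega(\delta h)$.
\end{proof}

\section{Lower Bound for Sketches}\label{sec:sk-lb}

The previous proof perturbs all depths at once, which forces $B\gtrsim\log n$. In a one-way protocol we can choose a single depth after seeing how Alice forms her message. This gives a stronger bound.

\begin{theorem}\label{thm:sk-lb}
For every fixed $\alpha\ge1$, we have $\R^{\to}(n,\alpha)=\Omega(\log n)$.
\end{theorem}

We keep the strings and the tree of Section~\ref{sec:two-lb}, now with $B=2\lceil1/\delta\rceil$, so that $h=\Theta(\log n)$. Implied constants in this section may depend on $\alpha$. Let $\Gamma_v$ be the group generated by $\tau_v^0$ and $\tau_v^1$. It is abelian and has constant order $B^2/4$. Let $\Av_v$ average over $\Gamma_v$, and let $\square_v=(1-\tau_v^0)(1-\tau_v^1)$. For $f\ge0$, put
\[
\mathcal E_v(f)=\E\bigg[\frac{(\square_vf)^2}{\Av_vf}\bigg],\qquad\text{with }0/0=0 .
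\]

Alice's string $x$ is uniform. Her message $m$ includes the coins, so $I(m;x)\le s$. Let $y$ be obtained from $x$ by resampling each position at rate $1$ for time $t$, and let $f_m(y)=\Pr[m\mid y]$.

\begin{lemma}\label{lem:energy}
For some $t\in(0,\delta]$, we have $\sum_v\sum_m\mathcal E_v(f_m)\lesssim s$.
\end{lemma}
\begin{proof}
The functions $f_m$ evolve by $\frac{\mathrm d}{\mathrm dt}f_m=\sum_i(E_i-1)f_m$. Using $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, we get
\[
-\frac{\mathrm d}{\mathrm dt}I(m;y)=\sum_{i,m}\E\big[(f_m-E_if_m)\ln f_m\big]\ge2\sum_{i,m}\E\Big(\sqrt{f_m(y)}-\sqrt{f_m(y^{(i)})}\Big)^2 .
\]
Since $0\le I(m;y)\le s$, the left side is at most $s/\delta$ for some $t\in(0,\delta]$. Fix this $t$.

For $a\ge0$, let $\Phi(a)$ be the function $\lambda\mapsto\min\{a,\lambda\}$ in $L_2((0,\infty),\lambda^{-2}\mathrm d\lambda)$. For $a<b$,
\[
\|\Phi(a)-\Phi(b)\|^2=\int_a^b\frac{(\lambda-a)^2}{\lambda^2}\,\mathrm d\lambda+\frac{(b-a)^2}{b}\le\frac{2(b-a)^2}b\le8(\sqrt b-\sqrt a)^2 .
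\]
So the vector-valued function $\psi=(\Phi\circ f_m)_m$ has $\Inf(\psi)\lesssim s$.

Let $\mu$ be the largest of the four values that enter $\square_vf_m(y)$. Then $\mu\le|\Gamma_v|\,\Av_vf_m(y)$. For $\lambda\ge\mu$ the truncation has no effect on these values, so
\[
\|\square_v(\Phi\circ f_m)(y)\|^2\ge(\square_vf_m(y))^2/\mu .
\]
Hence $\sum_m\mathcal E_v(f_m)\lesssim\|\square_v\psi\|^2$. Since $\square_v=\square_v\partial_v$, this is at most $16\|\partial_v\psi\|^2$. Lemma~\ref{lem:branch} completes the proof.
\end{proof}

Now let $V$ be the set of nodes of one depth. The following operators commute:
\[
\mathcal S=\prod_{v\in V}\big(1-\delta+\delta\Av_v\big),\qquad
\cL_0=\sum_{v\in V}(\tau_v^0\tau_v^1-1),\qquad
\cL_1=\sum_{v\in V}(\tau_v^0+\tau_v^1-2).
\]
The generator $\cL_0$ rotates the even and odd children together, and $\cL_1$ rotates them independently. Note that $\cL_0-\cL_1=\sum_{v\in V}\square_v$.

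\begin{lemma}\label{lem:entropy}
Let $f\ge0$, and let $P_u=e^{u\cL_0}\mathcal Sf$ and $Q_u=e^{u\cL_1}\mathcal Sf$. Then
\[
\E\big[P_1\ln(P_1/Q_1)\big]\lesssim\sum_{v\in V}\mathcal E_v(f).
\]
\end{lemma}
\begin{proof}
Discard the orbits of $\prod_v\Gamma_v$ on which $f$ vanishes. On the others, $P=P_u$ and $Q=Q_u$ are positive. Because of the factor $\mathcal S$, we have $\delta\Av_vP\le P\le|\Gamma_v|\Av_vP$, and the same holds for $Q$. So $P$ and $Q$ vary by at most a constant factor on each $\Gamma_v$-orbit.

Let $w=\ln(P/Q)$. Differentiating, and using the invariance of the uniform measure, we get
\begin{align*}
\frac{\mathrm d}{\mathrm du}\E[Pw]&=\E[w\,\cL_0P]-\E[e^w\cL_1Q]\\
&=\sum_{v\in V}\bigg(\E[w\,\square_vP]-\sum_{\tau\in\{\tau_v^0,\tau_v^1\}}\E\Big[(\tau P)\big(e^{w-\tau w}-1-(w-\tau w)\big)\Big]\bigg).
\end{align*}
The differences $w-\tau w$ are bounded by a constant, so $e^{w-\tau w}-1-(w-\tau w)\gtrsim(w-\tau w)^2$. The maps $\tau_v^0$ and $\tau_v^1$ generate $\Gamma_v$, which has constant order. By the Poincar\'e inequality on $\Gamma_v$, the inner sum is at least $c\,\E[(\Av_vP)(w-\Av_vw)^2]$ for a constant $c>0$. Since $\Av_v\square_v=0$, we also have
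\[
\E[w\,\square_vP]=\E[(w-\Av_vw)\,\square_vP]\le c\,\E\big[(\Av_vP)(w-\Av_vw)^2\big]+\frac{\mathcal E_v(P)}{4c}.
\]
So the derivative is at most $\sum_v\mathcal E_v(P)/(4c)$.

The function $P$ is an average of translates of $f$ by maps that commute with $\Gamma_v$. The function $a^2/b$ is jointly convex, so $\mathcal E_v(P)\le\mathcal E_v(f)$. Since $P_0=Q_0$, integrating over $u\in[0,1]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sk-lb}]
Fix $t$ as in Lemma~\ref{lem:energy}. By averaging, there is a depth in $[h/2,h-1]$ whose set of nodes $V$ satisfies $\sum_{v\in V}\sum_m\mathcal E_v(f_m)\lesssim s/h$.

Bob receives $z=\gamma^{-1}y$, where $\gamma=\prod_{v\in V}\gamma_v$ has independent factors. Each $\gamma_v$ is $(\tau_v^0)^{k}(\tau_v^1)^{k'}$, multiplied with probability $\delta$ by a uniform element of $\Gamma_v$. Here $k$ and $k'$ are Poisson variables of mean $1$. In the first experiment they are equal, and in the second they are independent.

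In both experiments, $z$ is uniform and independent of $\gamma$. So $\Pr[m\mid z]$ equals $e^{\cL_0}\mathcal Sf_m(z)$ in the first and $e^{\cL_1}\mathcal Sf_m(z)$ in the second. By Lemma~\ref{lem:entropy}, summed over $m$, the relative entropy between the two laws of $(m,z)$ is $O(s/h)$.

In the first experiment, $\E[\ed(x,z)]\le2\delta N+2N/B\le3\delta N$. By Markov's inequality, Bob accepts with probability at least $0.9$.

In the second experiment, $\gamma_v=\tau_v^0$ with probability at least $(1-\delta)e^{-2}>1/8$. Since $|V|\to\infty$, with probability $1-o(1)$ this happens at a $1/9$ fraction of the nodes or more, and then $\ed(y,z)\ge N/36$. Also $\ed(x,y)\le N/100$ with probability at least $0.99$. When both events occur, $\ed(x,z)>N/100$. So Bob accepts with probability at most $0.1$.

By Pinsker's inequality, the relative entropy is $\Omega(1)$. Hence $s=\Omega(h)=\Omega(\log n)$.
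\end{proof}

\section{Conclusions and Open Questions}

Theorems~\ref{thm:two-ub} and~\ref{thm:two-lb} determine the two-way communication complexity of the Ulam distance, up to a constant factor, for every $\alpha\ge\alpha_0$. Two questions remain open. First, our bounds on the sketch size for constant $\alpha$ differ by a factor of $\log\log n$. The extra factor pays for a union bound over the scales, and we do not know whether it can be avoided. Second, our constant $\alpha_0$ is large, and our protocols say nothing about approximation factors close to $1$.

\end{document}
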